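\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\KK}[1]{\mathcal K^{\langle #1\rangle}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\mm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Exact Lifshitz asymptotics on nested fractals]{Exact Lifshitz asymptotics and their oscillations in Poisson random environment on nested fractals}
\author{Claude}
\date{Autonomous unpublished manuscript}

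\begin{abstract}
We determine the exact logarithmic asymptotics, at the bottom of the spectrum, of the integrated density of states (IDS) $\Lambda$ of
\[
H^\omega=\phi(-\cL)+V^\omega
\]
on planar unbounded nested fractals. Here $\cL$ is the Laplacian, $\phi$ is a Bernstein function with a weak scaling property at zero, and $V^\omega$ is a short-range Poisson potential of intensity $\nu>0$. We prove that $\log\Lambda(\lambda)\sim-\nu F_\phi(\lambda)$, where $F_\phi$ is a Faber--Krahn profile of the fractal. The Good Labeling Property is not needed. For regularly varying $\phi$, the Euclidean Lifshitz constant is replaced by a continuous log-periodic function. We show that this function is not constant for the Brownian and relativistic models on the Sierpi\'nski gasket. Thus the Lifshitz limit does not exist there.

\bigskip\noindent
2020 {\it MS Classification}: Primary 82B44, 28A80, 60K37; Secondary 47D08, 49Q10.
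\end{abstract}

\maketitle

\section{Introduction}

Let $\KK\infty$ be a planar unbounded simple nested fractal with scaling factor $L$, Hausdorff dimension $d$, walk dimension $d_w$ and normalized Hausdorff measure $\mm$. Let $\cL$ be its Laplacian and let $\phi$ be a Bernstein function with $\phi(0+)=0$, so that $-\phi(-\cL)$ generates a subordinate Brownian motion. We consider the random Schr\"odinger operator
\[
H^\omega=\phi(-\cL)+V^\omega,\qquad V^\omega(x)=\int_{\KK\infty}W(x,y)\,\mu^\omega(\dd y),
\]
where $W\ge0$ and $\mu^\omega$ is a Poisson point process with intensity $\nu\mm$.

Balsam, Kaleta, Olszewski and Pietruska-Pa\l uba \cite[Theorem 1.1]{BKOP} proved that the integrated density of states (IDS) $\Lambda$ of $H^\omega$ satisfies
\begin{equation}\label{eq:old}
-C_1\nu\le\liminf_{\lambda\searrow0}\lambda^{d/\alpha}\log\Lambda(\lambda)\le\limsup_{\lambda\searrow0}\lambda^{d/\alpha}\log\Lambda(\lambda)\le-C_2\nu,\qquad\nu\ge\nu_0,
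\end{equation}
with constants that may depend on $\nu_0>0$. They assume, among other things, that the fractal has the Good Labeling Property (GLP), that $\phi(\xi)\asymp\xi^{\alpha/d_w}$ near zero, and that $W$ has bounded range. In Euclidean space the corresponding limit exists and is given by the Faber--Krahn inequality. The goal of this paper is to find the exact asymptotics on fractals, and to decide whether the limit in \eqref{eq:old} has to exist.

Let $Q=Q_\phi$ be the quadratic form of $\phi(-\cL)$ in $L^2(\mm)$. For $\lambda>0$ and $r\geq 0$ put
\[
F_{\phi,r}(\lambda)=\inf\big\{\mm(u\ne0):\ u\neq0,\ \ u=0\text{ on }B(0,r),\ \ Q(u)\le\lambda\|u\|^2\big\},\qquad
F_\phi(\lambda)=\lim_{r\to\infty}F_{\phi,r}(\lambda).
\]
We call $F_\phi$ the \emph{Faber--Krahn profile}. It is the least volume needed to carry a state of energy at most $\lambda$. We move away from the origin because its neighbourhood need not be repeated anywhere else in the fractal. For small $\lambda$, define the length $\ell=\ell(\lambda)$ by
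\[
\phi(\ell^{-d_w})=\lambda .
\]

Our results concern the lower and upper limits $\underline\Lambda$ and $\overline\Lambda$ of the normalized expected eigenvalue counting functions (Section \ref{sec:ids}), so they do not presuppose that the IDS exists. The assumptions $\mathbf{(B^*)}$ on $\phi$ and $\mathbf{(W^*)}$ on $W$ are stated in Section \ref{sec:prel}. Both are weaker than those of \cite{BKOP}.

\begin{theorem}\label{th:main}
Assume $\mathbf{(B^*)}$ and $\mathbf{(W^*)}$, and let $\nu>0$. Let $\Lambda$ denote $\underline\Lambda$, $\overline\Lambda$, or the IDS when it exists. Then $F_\phi(\lambda)\asymp\ell(\lambda)^d$ for small $\lambda$, and
\begin{equation}\label{eq:main}
\lim_{\lambda\searrow0}\frac{\log\Lambda(\lambda)}{F_\phi(\lambda)}=-\nu .
\end{equation}
If $\phi$ is regularly varying at zero with index $\gamma\in(0,1]$, then
\begin{equation}\label{eq:main2}
\log\Lambda(\lambda)=-\nu\,\ell^{d}\big(G_\gamma(\log_L\ell)+o(1)\big),\qquad\lambda\searrow0,
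\end{equation}
where $G_\gamma$ is a positive, continuous, $1$-periodic function depending only on the fractal and on $\gamma$.
\end{theorem}

In particular, \eqref{eq:old} holds for all $\nu>0$ with constants independent of $\nu$ and $W$. If $\phi(\xi)\sim a\xi^\gamma$ at zero and $\alpha=\gamma d_w$, then the lower and upper limits in \eqref{eq:old} equal
\[
-\nu a^{d/\alpha}\max G_\gamma\qquad\text{and}\qquad-\nu a^{d/\alpha}\min G_\gamma,
\]
respectively. Our second theorem shows that they can differ. The \emph{level-$L$ gasket} is obtained by dividing a triangle into $L^2$ congruent triangles, keeping the upward ones, and iterating. The case $L=2$ is the Sierpi\'nski gasket.

\begin{theorem}\label{th:osc}
\textup{(a)} On the Sierpi\'nski gasket $G_1$ is not constant. The same is true of $G_\gamma$ for all $\gamma$ sufficiently close to $1$.

\textup{(b)} For every $\gamma\in(0,1]$, on the level-$L$ gasket $\max G_\gamma/\min G_\gamma\to\infty$ as $L\to\infty$.
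\end{theorem}

All these gaskets have the GLP, so they belong to the setting of \cite{BKOP}. Part (a) covers Brownian motion and the relativistic models $\phi(\xi)=(\xi+m^{d_w/\vartheta})^{\vartheta/d_w}-m$ with $m>0$, since these have index $1$. We do not prove that $G_\gamma$ is nonconstant for every nested fractal and every $\gamma$; this remains open.

In Euclidean space, exact asymptotics go back to Donsker and Varadhan \cite{DV}, Nakao \cite{Na} and Pastur \cite{Pa}, and to \^Okura \cite{Ok} for nonlocal operators. On fractals, Lifshitz tails were found by Pietruska-Pa\l uba \cite{PP} for the gasket and by Shima \cite{Sh} for nested fractals. Stable and subordinate processes on the gasket were treated in \cite{KoPP,KaPP}, and the second of these papers also allows long-range profiles. For Anderson models see \cite{BKOP2} and the work of Shou, Wang and Zhang \cite{SWZ} on graphs. To our knowledge, all earlier results on fractals determine $\log\Lambda$ at best up to multiplicative constants. Log-periodic oscillations are known for the eigenvalue counting function of the free Laplacian on the gasket, by Fukushima and Shima \cite{FS}.

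Our proof counts eigenvalues directly. It needs neither reflected processes nor a Tauberian theorem. As in \cite{BKOP}, we record only which complexes of a fixed size contain a Poisson point. We group them into mesoscopic clearings, in the spirit of Sznitman \cite{Sz}, and use a spectral gap outside the clearings, as in Kirsch and Martinelli \cite{KM} and in \cite{Sh}. The exact constant comes from two lemmas. The first turns a state that is almost carried by the clearings into a competitor for $F_\phi$ of almost the same volume. It uses the IMS localization formula (see \cite{LY} for its nonlocal form) and the truncation familiar from Faber--Krahn inequalities \cite{Gr}. The second is a continuity property of $F_\phi$, which substitutes for Euclidean dilations.

Section \ref{sec:prel} contains the preliminaries, and Section \ref{sec:FK} studies $F_\phi$. The upper bound for the IDS is proved in Section \ref{sec:upper}. The lower bound and Theorem \ref{th:main} follow in Section \ref{sec:lower}. Theorem \ref{th:osc} is proved in Section \ref{sec:osc}, using estimates on a single gasket triangle from Appendix \ref{sec:app}.

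\section{Preliminaries}\label{sec:prel}

\subsection{Unbounded simple nested fractals}
We use the setting of \cite[Section 2.1]{BKOP} and \cite[Section 2]{KOP}, without the GLP. The fractal $\KK0\subset\mathbb R^2$ is generated by $N=L^d$ maps $\Psi_i(x)=x/L+\nu_i$, with $\nu_1=0$. Its essential fixed points are called its vertices. We put $\KK n=L^n\KK0$ and $\KK\infty=\bigcup_n\KK n$.

For each $n\in\mathbb Z$, the set $\KK\infty$ is the union of the family $\cT_n$ of \emph{$n$-complexes}. These are translates of $\KK n$, each of measure $N^n$. Distinct $n$-complexes meet only at common vertices, and at most three meet at a point. Balls $B(x,r)$ are open Euclidean balls intersected with $\KK\infty$, and $\mm(B(x,r))\asymp r^d$.

For $\Delta\in\cT_n$, let $\Delta^*$ be the union of the $n$-complexes that meet $\Delta$. By \cite[Lemma A.2]{KOP}, there is $c_0>0$ such that
\begin{equation}\label{eq:star}
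B(x,c_0L^n)\subset\Delta^*,\qquad x\in\Delta\in\cT_n .
\end{equation}
We write $\|\cdot\|$ for the norm of $L^2(\mm)$ and $\Pi_n$ for the operator of averaging over each $n$-complex. The constants $c,C$ may change from line to line.

\subsection{Brownian motion}
Let $Z$ be the Brownian motion, $P_t=e^{t\cL}$ its semigroup and $(\cE,\cF)$ its Dirichlet form. We recall some standard facts \cite{Ba,Ki}. Functions in $\cF$ are continuous, $d_w>d$, and $\cE=\sum_{\Delta\in\cT_n}\cE_\Delta$. Here $\cE_\Delta$ is the translated and rescaled form of $\KK0$, multiplied by $L^{n(d-d_w)}$. The squared oscillation of $u$ on $\Delta\in\cT_n$ is at most $CL^{n(d_w-d)}\cE_\Delta(u)$. Together with \eqref{eq:star}, this gives
\begin{gather}
|u(x)-u(y)|^2\le C|x-y|^{d_w-d}\cE(u),\qquad \|u-\Pi_nu\|^2\le CL^{nd_w}\cE(u),\label{eq:hold}\\
\|u\|^2\le CL^{nd_w}\cE(u)\quad\text{if $u$ vanishes at the vertices of all $n$-complexes.}\label{eq:fried}
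\end{gather}
We denote by $\lambda_D$ the lowest Dirichlet eigenvalue of $\KK0$.

The transition density satisfies Kumagai's estimates \cite{Ku} (see also \cite[Section 2.3.1]{BKOP}). With $\beta=1/(d_J-1)>0$, where $d_J$ is the chemical exponent, they read
\begin{equation}\label{eq:hk}
c_1t^{-d/d_w}e^{-c_2(|x-y|^{d_w}/t)^\beta}\le g(t,x,y)\le c_3t^{-d/d_w}e^{-c_4(|x-y|^{d_w}/t)^\beta}.
\end{equation}
Two standard consequences are
\begin{equation}\label{eq:exit}
g(t,x,y)\le C|x-y|^{-d},\qquad \mathbf P^x\Big(\sup_{s\le t}|Z_s-x|\ge r\Big)\le C\min(1,tr^{-d_w}).
\end{equation}

\subsection{Subordinate Brownian motions}
Let $\phi(\xi)=b\xi+\int_{(0,\infty)}(1-e^{-t\xi})\rho(\dd t)$ be a nonzero Bernstein function \cite{SSV}, let $S$ be its subordinator, and put $X_t=Z_{S_t}$. The form
\[
Q(u)=b\,\cE(u)+\int\langle u,u-P_tu\rangle\,\rho(\dd t)
\]
is a Dirichlet form. We assume the following.

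\begin{itemize}
\item[$\mathbf{(B^*)}$] There are $c_*,\gamma_*>0$ such that $\phi(a\xi)\ge c_*a^{\gamma_*}\phi(\xi)$ whenever $a\ge1$ and $0<a\xi\le1$.
\end{itemize}

This holds if $\phi(\xi)\asymp\xi^{\alpha/d_w}$ near zero. By Potter's bounds, it also holds if $\phi$ is regularly varying at zero with positive index.

Put $\Phi(r)=\phi(r^{-d_w})$, so that $\Phi(\ell)=\lambda$. By concavity,
\begin{equation}\label{eq:conc}
\phi(1/s)\min(1,s\xi)\le\phi(\xi)\le\phi(1/s)(1+s\xi),\qquad s,\xi>0 .
\end{equation}
In particular, $Q(u)\le\lambda(\|u\|^2+\ell^{d_w}\cE(u))$. For $1/\ell\le\theta\le1\le R$ we have
\begin{equation}\label{eq:scal}
c_*\theta^{-\gamma_*d_w}\lambda\le\Phi(\theta\ell)\le\theta^{-d_w}\lambda,\qquad\Phi(R\ell)\le c_*^{-1}R^{-\gamma_*d_w}\lambda .
\end{equation}
Since $\min(1,z)\le2(1-e^{-z})$, the second bound in \eqref{eq:exit} gives
\begin{equation}\label{eq:tail}
\mathbf P^x(|X_\sigma-x|\ge r)\le C\sigma\Phi(r).
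\end{equation}

We will also use a Poincar\'e inequality for $Q$. Suppose that $-\cL\ge\mu(1-\Pi_n)$ in the sense of forms. Inversion reverses order, so $\mu(\mu-\cL)^{-1}\le1-\frac12(1-\Pi_n)$. By \eqref{eq:conc}, $\phi(\xi)\ge\phi(\mu)\big(1-\mu/(\mu+\xi)\big)$. Hence
\begin{equation}\label{eq:poin0}
Q(u)\ge\tfrac12\phi(\mu)\|u-\Pi_nu\|^2 .
\end{equation}
In view of \eqref{eq:hold}, this yields
\begin{equation}\label{eq:poin}
Q(u)\ge c\,\Phi(L^n)\|u-\Pi_nu\|^2,\qquad n\in\mathbb Z.
\end{equation}

\subsection{Poisson potentials and the IDS}\label{sec:ids}
The Poisson process is defined on a space with probability $\mathbb Q$ and expectation $\mathbb E^{\mathbb Q}$. The profile $W$ is a Borel function with values in $[0,\infty]$, so hard obstacles are allowed. We assume the following.

\begin{itemize}
\item[$\mathbf{(W^*)}$] a) There are $A_0,r_0>0$ such that $\mm\{x\in B(y,r_0):W(x,y)\ge A_0\}\ge A_0$ for all $y$.

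\noindent b) $\displaystyle\sup_x\int_{|x-y|\ge r}W(x,y)\,\mm(\dd y)=o(\Phi(r))$ as $r\to\infty$.
\end{itemize}

Both parts follow from assumption (W2) of \cite{BKOP}. When $\Phi(r)\asymp r^{-\alpha}$, part b) allows $W(x,y)=o(|x-y|^{-d-\alpha})$.

Let $\cN_M(\lambda)$ be the number of eigenvalues in $[0,\lambda]$ of $H^\omega$ with Dirichlet conditions outside $\KK M$. By the min--max principle, it is the largest dimension of a subspace of the form domain on which
\begin{equation}\label{eq:low}
Q(u)+\int V^\omega u^2\,\dd\mm\le\lambda\|u\|^2 .
\end{equation}
We use only two properties of this domain. Its elements vanish outside $\KK M$, and it contains every $u\in\cF$ with compact support in the interior of $\KK M$ and $\int V^\omega u^2\,\dd\mm<\infty$. Put
\[
\underline\Lambda(\lambda)=\liminf_{M\to\infty}N^{-M}\mathbb E^{\mathbb Q}\cN_M(\lambda),\qquad
\overline\Lambda(\lambda)=\limsup_{M\to\infty}N^{-M}\mathbb E^{\mathbb Q}\cN_M(\lambda).
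\]

The IDS $\Lambda$ is the nonrandom almost sure vague limit of the measures $N^{-M}\dd\cN_M$. It exists under the assumptions of \cite{BKOP}. For small $\lambda$, inequality \eqref{eq:poin} with $n=0$ gives $\cN_M(\lambda)\le N^M$. By bounded convergence, whenever the IDS exists,
\begin{equation}\label{eq:ids}
\underline\Lambda(\lambda)\le\Lambda(\lambda)\le\overline\Lambda(\lambda')\qquad\text{for small }\lambda<\lambda'.
\end{equation}

\section{The Faber--Krahn profile}\label{sec:FK}

From now on $\mathbf{(B^*)}$ is in force, and we write $F=F_\phi$ and $F_r=F_{\phi,r}$. These functions are nonincreasing in $\lambda$, and $F_r$ is nondecreasing in $r$. Since $Q(|u|)\le Q(u)$, competitors may be taken nonnegative.

\begin{lemma}\label{lem:order}
For small $\lambda$ and all $r\geq 0$ we have $c\ell^d\le F_r(\lambda)\le F(\lambda)\le C\ell^d$.
\end{lemma}

\begin{proof}
If $\mm(u\ne0)\le N^n/2$, then $\|\Pi_nu\|^2\le\frac12\|u\|^2$, so \eqref{eq:poin} gives $Q(u)\ge\frac c2\Phi(L^n)\|u\|^2$. By \eqref{eq:scal}, we can make $\frac c2\Phi(L^n)>\lambda$ with $L^n\asymp\ell$. This proves the lower bound.

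For the upper bound, take the normalized Dirichlet ground state $u$ of a distant $n$-complex. By Jensen's inequality, $Q(u)\le\phi(\lambda_DL^{-nd_w})$. This is at most $\lambda$ for a suitable $n$ with $L^n\asymp\ell$.
\end{proof}

\subsection{Localization and regularization}

\begin{lemma}\label{lem:key}
Let $\eps\in(0,1)$ and $K\ge1$. There are $\eta,\kappa\in(0,1)$ and $R,\ell_0\ge1$, depending only on $\eps,K,c_*,\gamma_*$ and the fractal, with the following property. Let $\ell=\ell(\lambda)\ge\ell_0$. Let $U$ be a Borel set with $\mm(U\cap B(x,R\ell))\le K\ell^d$ for all $x$, and suppose that
\[
\|u\|=1,\qquad Q(u)\le\lambda,\qquad\int_{U^c}u^2\,\dd\mm\le\eta .
\]
Then there are a ball $B=B(x,R\ell)$ meeting $U$ and a nonzero $w\in\cF$ supported in $B$ such that:
\begin{itemize}
\item[(i)] the $\kappa\ell$-neighbourhood of $\supp w$ has measure at most $\mm(U\cap B)+\eps\ell^d$;
\item[(ii)] $Q_\psi(w)\le(1+\eps)\lambda\|w\|^2$ for every Bernstein function $\psi$ with $\psi(0+)=0$ and $\psi\le\phi+\eta\lambda$ on $[0,R\ell^{-d_w}]$, in particular for $\psi=\phi$.
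\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $u\ge0$. Let $\delta\in(0,\frac14)$ be small in terms of $\eps$ and $K$, and put $\eta=\delta^5/2$. By \eqref{eq:scal}, we can choose $\theta\in(0,1)$ with $\Phi(\theta\ell)\ge4\delta^{-4}\lambda$ for all $\ell\ge\ell_0:=1/\theta$. Set
\[
s=(\theta\ell)^{d_w},\qquad\sigma=\delta/\Phi(\theta\ell),\qquad\widetilde\phi=(1-e^{-\sigma\phi})/\sigma\le\phi .
\]
The form of $\widetilde\phi(-\cL)$ is $\widetilde Q(f)=\frac1{2\sigma}\int\mathbf E^x(f(X_\sigma)-f(x))^2\,\mm(\dd x)$.

\emph{Localization.} Let $R_1\geq1$. Normalizing tent functions centred at the points of a maximal $R_1\ell/2$-separated set $\{x_j\}$, we obtain functions $\chi_j\ge0$ that vanish outside $B(x_j,R_1\ell)$ and satisfy
\[
\sum_j\chi_j^2=1,\qquad\sum_j(\chi_j(x)-\chi_j(y))^2\le C\min\big(1,|x-y|^2/(R_1\ell)^2\big).
\]
Expanding the squares gives
\[
\sum_j\widetilde Q(\chi_ju)-\widetilde Q(u)=\frac1{2\sigma}\int\mathbf E^x\Big[u(x)u(X_\sigma)\sum_j(\chi_j(x)-\chi_j(X_\sigma))^2\Big]\mm(\dd x).
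\]
Use $2u(x)u(y)\le u(x)^2+u(y)^2$, the symmetry of $X$, and \eqref{eq:tail} with $r=\sqrt{R_1}\,\ell$. The right-hand side is then at most $C\big((\sigma R_1)^{-1}+\Phi(\sqrt{R_1}\,\ell)\big)$. By \eqref{eq:scal}, we can fix $R_1$, independently of $\lambda$, so that this is at most $\delta\lambda$. Therefore
\[
\sum_j\Big(\widetilde Q(\chi_ju)+\frac{\delta\lambda}{\eta}\int_{U^c}(\chi_ju)^2\,\dd\mm\Big)\le(1+2\delta)\lambda\sum_j\|\chi_ju\|^2 .
\]
Hence, for some $j$, the function $f=\chi_ju/\|\chi_ju\|$ satisfies
\[
\widetilde Q(f)\le(1+2\delta)\lambda,\qquad\int_{U^c}f^2\,\dd\mm\le\delta^4 .
\]
Let $B=B(x_j,R\ell)$, with $R>R_1+1$ to be chosen. This ball meets $U$.

\emph{Smoothing.} Put $v=P_sf$. By \eqref{eq:conc}, $\sigma\phi(\xi)\le\delta(1+s\xi)$, and so $\widetilde\phi\ge\phi e^{-\sigma\phi}\ge e^{-\delta}\phi e^{-2s\xi}$. The function $\widetilde\phi$ is concave and increasing, with $\widetilde\phi(1/s)\ge e^{-\delta}\Phi(\theta\ell)$. Therefore
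\[
(1-e^{-s\xi})^2\le\min(1,s\xi)\le e^\delta\widetilde\phi(\xi)/\Phi(\theta\ell).
\]
The spectral theorem now gives
\[
Q(v)\le e^\delta(1+2\delta)\lambda,\qquad\|f-v\|\le\delta^2,\qquad\cE(v)\le1/s .
\]
For $\psi$ as in (ii), concavity gives $\psi(\xi)\le2\lambda\ell^{d_w}\xi$ when $\xi\ge\ell^{-d_w}$. If $R$ is large, it follows that $\psi(\xi)e^{-2s\xi}\le\eta\lambda$ for $\xi>R\ell^{-d_w}$. Thus $Q_\psi(v)\le Q(v)+\eta\lambda$.

\emph{Truncation.} Put $t=\delta\ell^{-d/2}$ and $w=(v-2t)_+$. Then $Q_\psi(w)\le Q_\psi(v)$ by the Markov property. The $L^2$-norm of $v$ is at least $1-2\delta^2$ on $U\cap B$, and at most $2\delta^2$ on the complement. Hence
\[
\|w\|\ge1-2\delta^2-2\delta\sqrt K,\qquad\mm(v>t)\le\mm(U\cap B)+4\delta^2\ell^d .
\]
By \eqref{eq:hold}, $|v(y)-v(z)|^2\le C\kappa^{d_w-d}\theta^{-d_w}\ell^{-d}$ when $|y-z|\le\kappa\ell$. For small $\kappa$, the $\kappa\ell$-neighbourhood of $\supp w$ is therefore contained in $\{v>t\}$. This proves (i) and (ii) if $\delta$ is small enough.

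Finally, \eqref{eq:exit} gives $v\le CR_1^{d/2}(R-R_1-1)^{-d}\ell^{-d/2}$ outside $B(x_j,(R-1)\ell)$. This is less than $t$ for large $R$, and then $w$ is supported in $B$.
\end{proof}

\subsection{Continuity}

\begin{lemma}\label{lem:cont}
For every $\eps>0$ there is $\eta>0$ such that $F((1-\eta)\lambda)\le F(\lambda)+\eps\ell^d$ for all small $\lambda$. Consequently, $F(\lambda')/F(\lambda)\to1$ as $\lambda\to0$ and $\lambda'/\lambda\to1$.
\end{lemma}

\begin{proof}
The second assertion follows from the first by monotonicity and Lemma \ref{lem:order}.

Let $\eps<1$ and $\eta\le\frac12$, and suppose that the inequality fails. Then $F_r((1-\eta)\lambda)>F(\lambda)+\eps\ell^d$ for some $r$. For any $r'>r$, choose $u\ge0$ vanishing on $B(0,r')$ with
\[
\|u\|=1,\qquad Q(u)\le\lambda,\qquad\mm(u>0)\le F(\lambda)+\tfrac\eps2\ell^d .
\]
Note that $\|u\|_1\le C\ell^{d/2}$. Put $q=Q-(1-\eta)\lambda\langle\cdot,\cdot\rangle$ and $v=P_tu$, where $t=T\ell^{d_w}$ and $T\ge1$. We estimate the bilinear expression $q(u,v)$ in two ways.

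\emph{It is negative.} Let $\Sigma$ be the spectral measure of $u$ for $-\cL$, so that $\int\phi\,\dd\Sigma\le\lambda$. By \eqref{eq:scal}, there is a constant $a>1$ with $\phi(a\ell^{-d_w})\ge2\lambda$ and $\phi(\ell^{-d_w}/a)\le\lambda/4$. The first inequality gives $\Sigma([0,a\ell^{-d_w}])\ge\frac12$, and hence $\langle u,P_{\ell^{d_w}}u\rangle\ge e^{-a}/2$.

For large $T$, \eqref{eq:hk} gives the pointwise bound $g(t,x,y)\ge cT^{-d/d_w}g(\ell^{d_w},x,y)$. Since $u\ge0$, we get $\langle u,v\rangle\ge cT^{-d/d_w}$. Splitting the spectral integral at $\ell^{-d_w}/a$, we find
\[
q(u,v)=\int\big(\phi(\xi)-(1-\eta)\lambda\big)e^{-t\xi}\,\Sigma(\dd\xi)\le-\tfrac\lambda4\langle u,v\rangle+\lambda e^{-T/a}.
\]
We can thus fix $T$ and $c'>0$, independent of $\eta$, $r'$ and $\lambda$, such that
\begin{equation}\label{eq:neg}
q(u,v)\le-c'\lambda .
\end{equation}

\emph{It is small.} Let $\theta\in(0,1)$ satisfy $3\theta^d\le\eps/2$, and choose $n$ with $L^n\le\theta\ell<L^{n+1}$. For a vertex $p$ of an $n$-complex, let $h_p$ be harmonic in each $n$-complex, equal to $1$ at $p$ and to $0$ at all other such vertices. Then $\mm(h_p\neq0)\le\frac\eps2\ell^d$ and $Q(h_p)\le C_\theta\lambda\ell^d$. By \eqref{eq:hk},
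\[
\sum_pv(p)\le C_\theta\ell^{-d}\|u\|_1\le C_\theta\ell^{-d/2}.
\]

Write $v=\sum_pv(p)h_p+e$. The function $e$ vanishes at the vertices, so $\cE(e)=\cE(e,v)\le\|e\|\,\|\cL v\|\le\|e\|/t$. Together with \eqref{eq:fried}, this gives $\|e\|+\ell^{d_w}\cE(e)\le C\theta^{d_w}$. Hence $|q(u,e)|\le C\theta^{d_w/2}\lambda$. We fix $\theta$ so that this is at most $c'\lambda/3$.

If $h_p$ vanishes on $B(0,r)$, then $q\ge0$ on the span of $u$ and $h_p$, by the choice of $r$. Since $q(u,u)\le\eta\lambda$, the Cauchy--Schwarz inequality gives $|q(u,h_p)|\le C_\theta\sqrt\eta\,\lambda\ell^{d/2}$. The finitely many remaining vertices contribute $o(1)$ as $r'\to\infty$, because $v(p)\to0$ by \eqref{eq:exit} while $q(u,h_p)$ stays bounded. Altogether,
\[
|q(u,v)|\le\tfrac13c'\lambda+C_\theta\sqrt\eta\,\lambda+o(1).
\]
This contradicts \eqref{eq:neg} once $\eta$ is small enough, independently of $\lambda$.
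\end{proof}

\subsection{Periodicity}
Let $F^{(\gamma)}$ be the profile of $\xi\mapsto\xi^\gamma$, and define
\begin{equation}\label{eq:G}
G_\gamma(t)=L^{-td}F^{(\gamma)}(L^{-t\gamma d_w}),\qquad t\in\mathbb R .
\end{equation}

\begin{proposition}\label{prop:G}
The function $G_\gamma$ is positive, continuous and $1$-periodic, and $G_\gamma\to G_1$ uniformly as $\gamma\nearrow1$. If $\phi$ is regularly varying at zero with index $\gamma\in(0,1]$, then $F_\phi(\lambda)=\ell^d(G_\gamma(\log_L\ell)+o(1))$.
\end{proposition}

\begin{proof}
The map $u\mapsto u(\cdot/L)$ multiplies $\mm(u\ne0)$ by $L^d$ and the Rayleigh quotient of $(-\cL)^\gamma$ by $L^{-\gamma d_w}$. This gives periodicity. Positivity and continuity then follow from Lemmas \ref{lem:order} and \ref{lem:cont}.

Apply Lemma \ref{lem:key} to an almost optimal $u$ that vanishes on $B(0,r+2R\ell)$, with $U=\{u\ne0\}$. The resulting $w$ vanishes on $B(0,r)$. Letting $r\to\infty$, we obtain
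\begin{equation}\label{eq:comp}
F_\psi((1+\eps)\lambda)\le F_\phi(\lambda)+2\eps\ell^d
\end{equation}
for every $\psi$ as in part (ii) of that lemma.

Suppose that $\phi$ is regularly varying. Then $\phi(z\ell^{-d_w})/\lambda\to z^\gamma$ uniformly for $z\in[0,R]$. For small $\lambda$, we may therefore take $\psi(\xi)=\lambda(\ell^{d_w}\xi)^\gamma$ in \eqref{eq:comp}, and we may also exchange the roles of $\phi$ and this $\psi$. By Lemma \ref{lem:cont}, $F_\phi(\lambda)\sim F^{(\gamma)}(\ell^{-\gamma d_w})$, as claimed.

Finally, $G_\gamma\le G_1$ by Jensen's inequality. Hence the constants in Lemma \ref{lem:key} can be chosen uniformly for $\phi(\xi)=\xi^\gamma$, $\gamma\in[\frac12,1]$. For $\gamma$ near $1$, we may take $\psi(\xi)=\lambda\ell^{d_w}\xi$ in \eqref{eq:comp}. This gives $F^{(1)}((1+\eps)\ell^{-d_w})\le F^{(\gamma)}(\ell^{-\gamma d_w})+2\eps\ell^d$ for all $\ell\geq\ell_0$. Uniform convergence follows from the continuity of $G_1$.
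\end{proof}

\section{Upper bound for the IDS}\label{sec:upper}

\begin{theorem}\label{th:upper}
Assume $\mathbf{(B^*)}$ and part \textup{a)} of $\mathbf{(W^*)}$. Then
\[
\limsup_{\lambda\searrow0}\frac{\log\overline\Lambda(\lambda)}{F(\lambda)}\le-\nu .
\]
\end{theorem}

Fix a small $\eps>0$, and $K\geq 1$ with $F(\lambda)\le K\ell^d$ for small $\lambda$. Let $\eta$ and $R$ be given by Lemma \ref{lem:key}. The proof has three steps.

\subsection*{STEP 1. Reduction to clearings}
Fix $m_0$ with $c_0L^{m_0}>r_0$, and call an $m_0$-complex \emph{occupied} if it contains a Poisson point. The complexes are independently unoccupied with probability $p=e^{-\nu N^{m_0}}$. Choose $z$ large and then $\delta>0$ small, so that $e^{z\delta}(p+e^{-z})\le p^{1-\eps}$.

Call $\Delta\in\cT_n$, $n\geq m_0$, a \emph{clearing} if at most $\delta N^{n-m_0}$ of its $m_0$-complexes are occupied. These events are independent for distinct $\Delta\in\cT_n$. The exponential Chebyshev inequality gives
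\begin{equation}\label{eq:clear}
\mathbb Q[\Delta\text{ is a clearing}]\le e^{-(1-\eps)\nu\,\mm(\Delta)} .
\end{equation}

Suppose that $\Delta$ is not a clearing. All but boundedly many of its occupied $m_0$-complexes $\Delta'$ contain no vertex of $\Delta$, and these satisfy $(\Delta')^*\subset\Delta$. By \eqref{eq:star} and $\mathbf{(W^*)}$, each such $(\Delta')^*$ contains a set of measure at least $A_0$ on which $V^\omega\ge A_0$. These sets have bounded overlap. So for large $n$, the set $E=\Delta\cap\{V^\omega\ge A_0\}$ has measure at least $\delta'\mm(\Delta)$, where $\delta'\in(0,1)$ does not depend on $n$. Estimating the constant $\Pi_nu$ on $E$ by the triangle inequality, we get
\begin{equation}\label{eq:forest}
\int_\Delta u^2\,\dd\mm\le\frac3{\delta'}\Big(\int_\Delta(u-\Pi_nu)^2\,\dd\mm+\frac1{A_0}\int_\Delta V^\omega u^2\,\dd\mm\Big).
\end{equation}
This inequality also holds, trivially, on any $n$-complex on which $\Pi_nu=0$.

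We now take $L^n\le\theta\ell<L^{n+1}$. By \eqref{eq:poin} and \eqref{eq:scal}, we can fix $\theta$ so small that, for small $\lambda$, every normalized $u$ obeying \eqref{eq:low} satisfies
\begin{equation}\label{eq:eta}
\frac3{\delta'}\Big(\|u-\Pi_nu\|^2+\frac1{A_0}\int V^\omega u^2\,\dd\mm\Big)\le\eta .
\end{equation}

\subsection*{STEP 2. Counting the eigenvalues}
Put $v=F((1+\eps)\lambda)-2\eps\ell^d$, and choose $r=r(\lambda)$ with
\begin{equation}\label{eq:r}
F_r((1+\eps)\lambda)>v+\eps\ell^d .
\end{equation}
Call $\Delta\in\cT_n$ \emph{exceptional} if it lies within distance $r+2R\ell$ of the origin, or if the clearings within distance $2R\ell$ of $\Delta$ have total measure at least $v$. We claim that
\begin{equation}\label{eq:count}
\cN_M(\lambda)\le\#\{\text{exceptional }\Delta\subset\KK M\}.
\end{equation}

If not, there is a normalized $u$ obeying \eqref{eq:low} with $\Pi_nu=0$ on every exceptional complex. Let $U$ be the union of the clearings that are not exceptional. By \eqref{eq:forest} and \eqref{eq:eta}, $\int_{U^c}u^2\,\dd\mm\le\eta$. Every ball $B$ of radius $R\ell$ that meets $U$ is disjoint from $B(0,r)$ and satisfies $\mm(U\cap B)<v\le K\ell^d$. Lemma \ref{lem:key} therefore gives a nonzero $w$, vanishing on $B(0,r)$, with
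\[
Q(w)\le(1+\eps)\lambda\|w\|^2,\qquad\mm(w\ne0)\le v+\eps\ell^d .
\]
This contradicts \eqref{eq:r} and proves \eqref{eq:count}.

\subsection*{STEP 3. Conclusion}
The number of $n$-complexes within distance $2R\ell$ of a given one is at most a constant $J$ independent of $\lambda$. By \eqref{eq:clear} and a union bound over sets of these complexes, a complex far from the origin is exceptional with probability at most $2^Je^{-(1-\eps)\nu v}$. The finitely many complexes near the origin do not contribute as $M\to\infty$. Hence
\[
\log\overline\Lambda(\lambda)\le J\log2-(1-\eps)\nu\big(F((1+\eps)\lambda)-2\eps\ell^d\big).
\]
Divide by $F(\lambda)$, let $\lambda\searrow0$ and then $\eps\searrow0$. Lemmas \ref{lem:order} and \ref{lem:cont} complete the proof. \qed

\section{Lower bound and final estimates of the IDS}\label{sec:lower}

We need to repeat an almost optimal function with sufficient frequency, and without changing its nonlocal energy much.

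\begin{lemma}\label{lem:rep}
There is $j_0$ with the following property. If $\Delta\in\cT_n$ and $0\notin\Delta$, then every $(n+j_0)$-complex contains a set $(\Delta+z)^*$, where $\Delta+z\in\cT_n$ and the neighbours of $\Delta+z$ are exactly the translates by $z$ of the neighbours of $\Delta$.
\end{lemma}

\begin{proof}
By scaling, let $n=0$. A neighbour of $\Delta$ is its translate by a difference of two vertices of $\KK0$. So there are finitely many configurations of neighbours, up to translation.

For each configuration that occurs, fix a representative $\Delta\not\ni0$. For large $j$, it lies in $\KK j$ and contains no vertex of $\KK j$. Then $\Delta^*\subset\KK j$, and the configuration is repeated in every $j$-complex. Take for $j_0$ the largest of these finitely many $j$.
\end{proof}

For an open set $D$, let $P^D_t$ be the semigroup of $Z$ killed on leaving $D$, and put
\[
Q^D(f)=b\,\cE(f)+\int\langle f,f-P^D_tf\rangle\,\rho(\dd t).
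\]
The kernel of $P_t-P_t^D$ is symmetric and nonnegative. Its integral at $x$ is the probability that $Z$ leaves $D$ by time $t$. By Schur's test and \eqref{eq:exit}, if $f\in\cF$ is supported at distance at least $r$ from $D^c$, then
\begin{equation}\label{eq:kill}
|Q(f)-Q^D(f)|\le C\|f\|^2\int\min(1,tr^{-d_w})\,\rho(\dd t)\le C'\Phi(r)\|f\|^2 .
\end{equation}

\begin{theorem}\label{th:lower}
Assume $\mathbf{(B^*)}$ and part \textup{b)} of $\mathbf{(W^*)}$. Then
\[
\liminf_{\lambda\searrow0}\frac{\log\underline\Lambda(\lambda)}{F(\lambda)}\ge-\nu .
\]
\end{theorem}

\begin{proof}
Fix $\eps>0$. Apply Lemma \ref{lem:key} to an almost optimal $u$ for $F(\lambda)$, with $U=\{u\neq0\}$. We obtain a normalized $w\in\cF$, supported in a ball $B(x,R\ell)$ as far from the origin as we wish, such that
\[
Q(w)\le(1+\eps)\lambda,\qquad\mm(O)\le F(\lambda)+2\eps\ell^d ,
\]
where $O$ is the $\kappa\ell$-neighbourhood of $\supp w$.

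By \eqref{eq:scal}, fix $R'\ge1$ with $C'\Phi(R'\ell)\le\eps\lambda$. Let $n$ be the least integer with $c_0L^n\ge(R+R')\ell$, and put $D=B(x,c_0L^n)$. We may assume that an $n$-complex containing $x$ does not contain the origin.

By Lemma \ref{lem:rep} and \eqref{eq:star}, each of the $N^{M-n-j_0}$ complexes of order $n+j_0$ in $\KK M$ contains an open ball $D_i=D+z_i$. These balls are disjoint, and the Brownian motion killed on leaving $D_i$ is a translate of the one killed on leaving $D$. Let $w_i$ and $O_i$ be the corresponding translates of $w$ and $O$. By continuity of paths, the form $Q^{\bigcup_i D_i}$ is the direct sum of the forms $Q^{D_i}$. Using \eqref{eq:kill} twice, we get
\[
Q(f)\le(1+3\eps)\lambda\|f\|^2\qquad\text{for all }f\in\operatorname{span}\{w_i\}.
\]

Let $\mathcal M_i$ be the event that $O_i$ contains no Poisson point and $\int V^\omega w_i^2\,\dd\mm\le\eps\lambda$. Given that $O_i$ is empty, the expectation of this integral is at most
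\[
\nu\sup_{x'}\int_{|x'-y|\ge\kappa\ell}W(x',y)\,\mm(\dd y)=o(\Phi(\kappa\ell))=o(\lambda).
\]
By Markov's inequality, $\mathbb Q[\mathcal M_i]\ge\frac12e^{-\nu\mm(O)}$ for small $\lambda$. The $w_i$ have disjoint supports, so $\cN_M((1+4\eps)\lambda)\ge\sum_i\mathbf 1_{\mathcal M_i}$. Thus
\[
\underline\Lambda((1+4\eps)\lambda)\ge\tfrac12N^{-n-j_0}\exp\big(-\nu(F(\lambda)+2\eps\ell^d)\big).
\]
Since $n=O(\log\ell)$, Lemmas \ref{lem:order} and \ref{lem:cont} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
The order of $F_\phi$ is given by Lemma \ref{lem:order}. Theorems \ref{th:upper} and \ref{th:lower} give \eqref{eq:main} for $\underline\Lambda$ and $\overline\Lambda$. For the IDS it follows from \eqref{eq:ids} and Lemma \ref{lem:cont}. Proposition \ref{prop:G} then gives \eqref{eq:main2}.
\end{proof}

\section{Oscillations}\label{sec:osc}

By \eqref{eq:G}, the values of $G_\gamma$ are the numbers $\lambda^{d/(\gamma d_w)}F^{(\gamma)}(\lambda)$, $\lambda>0$. Multiplying $\cE$ by a constant does not change the ratio $\max G_\gamma/\min G_\gamma$. We normalize $\cE$ so that a harmonic function on a $0$-complex, with vertex values $a_1,a_2,a_3$, has energy $\sum_{i<j}(a_i-a_j)^2$.

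\subsection{The Sierpi\'nski gasket}
Here $d/d_w=\log3/\log5$. We compare a test function adapted to one complex with a lower bound at a volume that is too small to fill three complexes. For $0\le s<1$ and $j=1,2$, put
\begin{gather*}
Y(s)=\min\Big(\frac5{18},\frac{s}{27(1-s)}\Big),\qquad\zeta(s)=\frac{49}{108(1-3Y(s))}-\frac7{18},\\
k_j(s)=\max\bigg\{\frac1{\frac13+j\zeta(s)},\ \ \frac{85/54}{\frac7{18}+Y(3s)},\ \ \frac{1775/648}{\frac7{18}+Y(9s)}\bigg\},\qquad f_j(s)=\frac1{3+k_j(s)} .
\end{gather*}
The second entry of the maximum is present only for $s<\frac13$, and the third only for $s<\frac19$. The functions $f_j$ are nondecreasing. The next lemma is proved in Appendix \ref{sec:app}.

\begin{lemma}\label{lem:cell}
Let $\Delta\in\cT_0$ and $0\le u\in\cF$. Let $a_1,a_2,a_3$ be the vertex values of $u$ on $\Delta$, let $m=\int_\Delta u\,\dd\mm$, and put $q_\Delta=\cE_\Delta(u)-3m^2$.
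\begin{itemize}
\item[(a)] We have $\int_\Delta(u-m)^2\,\dd\mm\le\frac1{27}\cE_\Delta(u)$ and $q_\Delta\ge3\sum_ia_i^2-\frac75(\sum_ia_i)^2$.
\item[(b)] If $s=\mm(\Delta\cap\{u>0\})<1$, then $q_\Delta\ge k_j(s)\sum_{i\in J}a_i^2$ for every set $J$ of $j\in\{1,2\}$ vertices.
\item[(c)] There is $\tau\ge0$ on $\Delta$, vanishing at the vertices, with $\cE_\Delta(\tau)=\int_\Delta\tau\,\dd\mm=\frac1{18}$ and variance $\frac1{4860}$.
\end{itemize}
\end{lemma}

The first two entries in the definition of $k_j$ give
\begin{equation}\label{eq:mob}
f_j(s)\le\frac13-\frac{4(9-10s)}{24(9-10s)+7j(3-s)}\quad\Big(s\le\frac{15}{17}\Big),\qquad
f_j(s)\le\frac{21-57s}{148-426s}\quad\Big(s\le\frac5{17}\Big).
\end{equation}
Both right-hand sides are convex on the stated intervals. Direct substitution gives the following upper bounds, where $s^-$ means that the bound holds for all arguments smaller than $s$:
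\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccccc}
s&1/12&(1/9)^-&1/9&2/9&1/4&(1/3)^-\\\hline
f_1,\ f_2&0.1180&0.1407&0.1457&0.1563&0.1627&0.1866
\end{array}
\]
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
s&4/9&2/3&7/9&0.85&1^-\\\hline
f_1&0.1902&0.2044&0.2245&0.2594&0.2963
\end{array}
\qquad
\begin{array}{c|ccc}
s&1/3&2/3&7/9\\\hline
f_2&0.2026&0.2281&0.2525
\end{array}
\]
We deduce that
\begin{equation}\label{eq:aff}
f_1(s)\le0.1225+0.22s,\qquad f_2(s)\le0.167+0.11s,\qquad0\le s\le\tfrac79 .
\end{equation}
For $f_1$ on $[\frac19,\frac5{17}]$ and $f_2$ on $[\frac13,\frac79]$, this follows by checking the endpoints in the convex bounds \eqref{eq:mob}. Elsewhere it follows from the tables and monotonicity.

\begin{proposition}\label{prop:gasket}
If $u\in\cF$ vanishes near the origin and $\mm(u\ne0)\le\frac{25}9$, then $\cE(u)\ge2.7\,\|u\|^2$.
\end{proposition}

\begin{proof}
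We may assume that $u\ge0$. It suffices to prove that $\sum_{\Delta\in\cT_0}q_\Delta\ge0$, since then Lemma \ref{lem:cell}(a) gives $\|u\|^2\le(\frac13+\frac1{27})\cE(u)$.

Call $\Delta$ \emph{full} if $u>0$ almost everywhere on it. There are at most two full complexes. Neither contains the origin, so each has three distinct neighbours, one at each vertex. All other complexes have $q_\Delta\ge0$ by Lemma \ref{lem:cell}(b). By Lemma \ref{lem:cell}(a) and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:crit}
q_\Delta+\sum_{i=1}^3\Big(\frac1{t_i}-3\Big)a_i^2\ge0\qquad\text{whenever }t_i>0\text{ and }t_1+t_2+t_3\le\tfrac57 .
\end{equation}
Consider a non-full neighbour in which $\{u>0\}$ has measure $s$, and which touches $j$ full complexes. By Lemma \ref{lem:cell}(b), it supplies the term in \eqref{eq:crit} with $t_i=f_j(s)$ at each of these $j$ contact points. Note that $\frac57>0.7142$.

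\emph{One full complex.} Let $s_1\ge s_2\ge s_3$ be the measures of $\{u>0\}$ in its neighbours. Their sum is at most $\frac{16}9$. The tables give:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
s_2&s_3\text{ is at most}&\sum_if_1(s_i)\text{ is at most}\\\hline
{[0,2/3]}&2/3&0.2963+0.2044+0.2044=0.7051\\
(2/3,7/9]&4/9&0.2963+0.2245+0.1902=0.7110\\
(7/9,0.85]&2/9&0.2963+0.2594+0.1563=0.7120\\
(0.85,1)&1/12&0.2963+0.2963+0.1180=0.7106
\end{array}
\]
In each case \eqref{eq:crit} applies.

\emph{Two disjoint full complexes.} The remaining measure of $\{u>0\}$ is at most $\frac79$. Since $f_1\le f_2$, \eqref{eq:aff} shows that for each full complex $\sum_it_i\le0.501+0.11\cdot\frac79<\frac57$.

\emph{Two full complexes with a common vertex $p$.} For $i=1,2$, let $S_i$ be the sum of the two numbers $t$ supplied at the other vertices of the $i$-th full complex. We claim that
\begin{equation}\label{eq:S}
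S_1,S_2\le0.4183,\qquad S_1+S_2\le0.7502 .
\end{equation}
If the two complexes lie in different $1$-complexes, they have no common neighbour. Then \eqref{eq:aff} gives $S_i\le0.245+0.22\cdot\frac79<0.4183$ and $S_1+S_2\le0.49+0.22\cdot\frac79<0.7502$.

Otherwise they have exactly one common neighbour. Thus $S_i=f_2(s_0)+f_1(s_i)$, where $s_0+s_1+s_2\le\frac79$. By \eqref{eq:aff}, $S_1+S_2\le0.579+0.22\cdot\frac79<0.7502$. In the cases $s_0<\frac13$, $\frac13\le s_0\le\frac23$ and $s_0>\frac23$, the tables bound $S_i$ by
\[
0.1866+0.2245,\qquad0.2281+0.1902,\qquad0.2525+0.1407,
\]
respectively. This proves \eqref{eq:S}.

Now apply \eqref{eq:crit} to the $i$-th full complex with $t=\frac57-S_i$ at $p$, and add the two inequalities. We obtain
\[
\sum_\Delta q_\Delta\ge\Big(6-\frac1{\frac57-S_1}-\frac1{\frac57-S_2}\Big)u(p)^2 .
\]
By convexity and \eqref{eq:S}, the sum of the two fractions is at most its value at $(S_1,S_2)=(0.4183,0.3319)$, which is less than $5.994$. The proof is complete.
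\end{proof}

\begin{proof}[Proof of Theorem \ref{th:osc}\textup{(a)}]
By Proposition \ref{prop:gasket}, $F^{(1)}(\lambda)\ge\frac{25}9$ for $\lambda<2.7$. Hence
\[
\max G_1\ge\tfrac{25}9\cdot2.7^{\log3/\log5}>5.47 .
\]

For a bound in the other direction, put $a=\frac{531}{12500}$ and $a'=\frac9{59}a$. Let $u=a+\tau$ on a distant $0$-complex. On each of the three $(-3)$-complexes attached to it from outside, let $u$ be harmonic with vertex values $(a,a',a')$. On each of the six $(-5)$-complexes attached from outside at the vertices with value $a'$, let $u$ be harmonic with values $(a',0,0)$. Put $u=0$ elsewhere. Then $\mm(u>0)=\frac{92}{81}$, and
\begin{gather*}
\cE(u)=\tfrac1{18}+3\big(\tfrac53\big)^3\Big(2(a-a')^2+\tfrac{100}9a'^2\Big)=\tfrac1{18}+a<0.098036,\\
\|u\|^2\ge\big(\tfrac1{18}+a\big)^2+\tfrac1{4860}+\tfrac19\Big(\frac{a+2a'}3\Big)^2>0.009854 .
\end{gather*}
Thus $F^{(1)}(9.95)\le\frac{92}{81}$, and
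\[
\min G_1\le\tfrac{92}{81}\cdot9.95^{\log3/\log5}<5.46 .
\]
So $G_1$ is not constant. The assertion for $\gamma$ near $1$ follows from Proposition \ref{prop:G}.
\end{proof}

\subsection{Gaskets of high level}

\begin{proof}[Proof of Theorem \ref{th:osc}\textup{(b)}]
In this proof the constants $C$ do not depend on $L$. We have $N=L(L+1)/2$. Put $r=L^{d_w-d}>1$, and let $\mu$ be the smallest positive Neumann eigenvalue of $\KK0$.

The vertices and edges of the $(-1)$-complexes in $\KK0$ form a triangle $\Gamma$ of side $L$ in the triangular lattice. Let $E_\Gamma$ be its energy with unit conductances. If $h$ is harmonic in each $(-1)$-complex, its energy on $\KK0$ is $rE_\Gamma(h)$. The resistance in $\Gamma$ between two corners is therefore $\frac23r$, and it is at most $L$. Hence $r\le N$, that is, $\frac12\le d/d_w<1$.

A logarithmic cutoff on $\Gamma$ that vanishes at the corners and equals $1$ at graph distance at least $L/4$ from them has energy at most $C/\log L$. Hence $\lambda_D\le Cr/\log L$.

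Next, write a function of finite energy on $\KK0$ as an $\cE$-orthogonal sum $h+v$, where $h$ is as above and $v$ vanishes on $\Gamma$. By scaling, $\|v\|^2\le\cE(v)/(Nr\lambda_D)$. The maximum principle and the Poincar\'e inequality on $\Gamma$ give
\[
\Var(h)\le CL^2N^{-1}E_\Gamma(h)\le C\cE(h)/r .
\]
Therefore
\[
\frac{\lambda_D}\mu\le\frac C{\log L}+\frac2N\longrightarrow0\qquad\text{as }L\to\infty .
\]

By Jensen's inequality, $F^{(\gamma)}(\lambda_D^\gamma)\le1$. On the other hand, \eqref{eq:poin0} with $n=0$ shows that $Q(u)\ge\frac14\mu^\gamma\|u\|^2$ whenever $\mm(u\ne0)\le\frac12$. So $F^{(\gamma)}(\mu^\gamma/5)\ge\frac12$. For large $L$ it follows that
\[
\frac{\max G_\gamma}{\min G_\gamma}\ge\frac12\,5^{-1/\gamma}\Big(\frac\mu{\lambda_D}\Big)^{1/2},
\]
which tends to infinity.
\end{proof}

\appendix
\section{Estimates on a single gasket triangle}\label{sec:app}

We prove Lemma \ref{lem:cell}. Identify $\Delta$ with the unit gasket, whose vertex $p_i$ is fixed by $\Psi_i$. In this appendix $\cE=\cE_\Delta$, and integrals are taken over $\Delta$ with respect to $\mm$. Thus $\cE(u)=\frac53\sum_i\cE(u\circ\Psi_i)$.

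Let $h_i$ be harmonic with $h_i(p_j)=\delta_{ij}$. We have \cite{St}
\[
h_1\circ\Psi_1=\tfrac25+\tfrac35h_1,\qquad h_1\circ\Psi_2=\tfrac25h_1+\tfrac15h_3,\qquad\int h_i=\tfrac13,\qquad\int h_i^2=\tfrac7{45}.
\]

\emph{Proof of} (c). Let $\tau\geq 0$ vanish at the vertices and satisfy $\cE(\tau,v)=\int v$ for all $v$ vanishing there. Testing with piecewise harmonic functions shows that $\tau=\frac1{15}$ at the three midpoints. By scaling,
\[
\tau\circ\Psi_i=\tfrac1{15}(1-h_i)+\tfrac15\tau .
\]
Integrating this identity and its square, and using $\int h_i\tau=\frac13\int\tau$, we get $\int\tau=\frac1{18}$ and $\int\tau^2=\frac4{1215}$. This proves (c).

\emph{Proof of} (a). By spectral decimation \cite{FS,St}, the smallest positive Neumann eigenvalue is $\frac32\lim_n5^n\xi_n$, where $\xi_1=3$ and $\xi_{n+1}=\frac12(5-\sqrt{25-4\xi_n})$. The sequence $5^n\xi_n$ increases, and $\frac32\cdot5^4\xi_4>27$. This gives the first inequality.

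Put $\bar a=\frac13\sum_ia_i$. Then $\cE(u,\tau)=m-\bar a$, and $\tau$ is $\cE$-orthogonal to harmonic functions. Hence
\[
\cE(u)\ge3\sum_ia_i^2-\Big(\sum_ia_i\Big)^2+18(m-\bar a)^2 .
\]
The second inequality follows from $18(m-\bar a)^2-3m^2\ge-\frac{18}5\bar a^2$.

\emph{Proof of} (b). For $x\in\Delta$, let $w_x$ be the mean-zero function with $\cE(f,w_x)=f(x)-\int f$ for all $f$ of finite energy. At the vertices,
\[
w_i:=w_{p_i}=\tfrac13h_i-\tau-\tfrac1{18},\qquad\cE(w_i,w_j)=\tfrac13\delta_{ij}-\tfrac1{18}.
\]
The function $y=\frac13h_1-\tau$ satisfies $y\circ\Psi_2=y\circ\Psi_3=\frac15y$ and $y\circ\Psi_1=\frac1{15}+\frac15h_1+\frac15y$. So $\min y\ge\frac15\min y$, which means that $y\geq0$. Therefore
\begin{equation}\label{eq:w}
-\tfrac1{18}\le w_i\le\tfrac5{18}.
\end{equation}

Let $\Theta=\sup_x\cE(w_x)$, which is finite. For $x=\Psi_1(x')$ we have the identity
\[
f(x)-\int f=\cE\big(f\circ\Psi_1,\,w_{x'}-\tfrac13(w_2+w_3)\big)+\tfrac13\cE(f\circ\Psi_2,w_1)+\tfrac13\cE(f\circ\Psi_3,w_1).
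\]
By the Cauchy--Schwarz inequality, \eqref{eq:w} and symmetry,
\[
\Theta\le\tfrac35\big(\Theta+\tfrac2{27}+\tfrac4{81}+\tfrac5{81}\big),\qquad\text{that is,}\qquad\Theta\le\tfrac5{18}.
\]

Let $z$ be minus the average of $w_x$ over the set $\{u=0\}$, which has measure $1-s$. Then $\cE(u,z)=m$ and $\cE(z)\le\Theta$. The density of this average differs from $1$ by a mean-zero function of squared norm $s/(1-s)$. So the first inequality in (a), which holds for functions of any sign, gives $\cE(z)\le s/(27(1-s))$. Together with \eqref{eq:w}, we obtain
\begin{equation}\label{eq:z}
\cE(z)\le Y(s),\qquad-\tfrac5{18}\le\cE(w_i,z)\le\tfrac1{18},\qquad a_i=\cE(u,w_i+z).
\end{equation}
In particular,
\begin{equation}\label{eq:two}
q_\Delta\ge(1-3Y(s))\,\cE(u),\qquad a_i^2\le\big(\tfrac7{18}+Y(s)\big)\cE(u).
\end{equation}

Put $t=\sum_{i\in J}a_i$, $A=\sum_{i\in J}a_i^2$, $w=\sum_{i\in J}a_iw_i$ and $v=w+tz$. Then $A=\cE(u,v)$. The form $f\mapsto\cE(f)-3\cE(f,z)^2$ is nonnegative, and the Cauchy--Schwarz inequality for it gives
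\[
A^2\le\Big(\cE(v)+\frac{3\,\cE(v,z)^2}{1-3\cE(z)}\Big)q_\Delta
=\Big(\cE(w)-\frac{t^2}3+\frac{3(\cE(w,z)+t/3)^2}{1-3\cE(z)}\Big)q_\Delta .
\]
Here $\cE(w)=\frac13A-\frac1{18}t^2$, and $0\le\cE(w,z)+\frac t3\le\frac7{18}t$ by \eqref{eq:z}. The last bracket is thus at most $\frac13A+\zeta(s)t^2\le(\frac13+j\zeta(s))A$. This gives the first entry in $k_j(s)$.

Finally, let $n\in\{1,2\}$ and $s<3^{-n}$. In the $(-n)$-complex at each vertex of $\Delta$, the set $\{u>0\}$ has relative measure at most $3^ns<1$. Apply the second inequality in \eqref{eq:two} to these three complexes and add. We get
\[
\sum_ia_i^2\le\big(\tfrac35\big)^n\big(\tfrac7{18}+Y(3^ns)\big)\cE(u).
\]
Combine this with the first inequality in \eqref{eq:two}. Since $1-3Y(\frac13)=\frac{17}{18}$ and $1-3Y(\frac19)=\frac{71}{72}$, we obtain the other two entries in $k_j(s)$. \qed

\end{document}
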